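\documentclass[10pt]{article}
\usepackage{fullpage,amsmath,amssymb,amsthm}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{remark}[theorem]{Remark}
\newcommand{\R}{{\mathbb R}}
\newcommand{\C}{{\mathbb C}}
\newcommand{\Z}{{\mathbb Z}}
\newcommand{\e}{\varepsilon}
\newcommand{\ii}{{\rm i}}
\newcommand{\cL}{{\mathcal L}}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\ord}{ord}

\begin{document}

\title{\sc Periodic evolution systems bounded in $L^\infty$ and norm-resolvent asymptotics with several scalings}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We give a necessary and sufficient condition for a linear evolution system with periodic coefficients to be bounded in $L^\infty$ uniformly in time. The space dimension is arbitrary, and the critical Bloch eigenvalues may have any multiplicity and any degeneracy. Boundedness holds exactly when the fibre resolvent is asymptotically a finite sum of rescaled continuous profiles. For diffusive spectra this means that the first-order effective matrices are simultaneously diagonalisable. For eigenvalues of several distinct orders it means that, in addition to a resolvent bound, the corresponding spectral projections are continuous at the threshold.
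\end{abstract}

\section{Introduction}

Consider a parabolic system with $\Z^d$-periodic coefficients,
\begin{equation}
\partial_tu+{\mathcal A}(x,\nabla)u=0,\qquad x\in\R^d,\quad t>0,\quad u(t,x)\in\C^r,
\label{system}
\end{equation}
for instance the linearisation of a reaction-diffusion system about a periodic pattern. We ask when all its bounded initial data satisfy
\begin{equation}
\sup_{t>0}\|u(t)\|_{L^\infty}\le C\|u(0)\|_{L^\infty}.
\label{question}
\end{equation}
For systems of difference equations this is the problem of ``stability in $C$'', which goes back to the 1960s \cite{Thomee}, \cite{Serdyukova}, \cite{Fedoryuk}.

\subsection{Stability in $L^2$ and in $L^\infty$}

The Floquet transform reduces the long-time behaviour of (\ref{system}) to that of exponentials $e^{-tB(\chi)}$. Here $B$ is an $N\times N$ matrix analytic in a small quasimomentum $\chi$, and $N$ is the multiplicity of a critical Bloch eigenvalue. In $L^2$ each fibre can be treated on its own, and the Kreiss matrix theorem \cite{Kreiss} gives the answer as a pointwise bound on the resolvent. In $L^\infty$ one has to bound the inverse Fourier transform of $e^{-tB}$ in $L^1$, which couples the fibres. The problem is to replace this by a pointwise condition.

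When $N\ge2$ and $d\ge2$ the eigenvalues of $B$ need not be smooth, and they may vanish to different orders in different directions. Moreover, they do not determine the answer, even for self-adjoint systems (Remark \ref{example}).

\subsection{Operator estimates with several scalings}

Our starting point is the work of Cherednichenko and Vel\v{c}i\'{c} \cite{CV} on thin periodic plates. Their fibre operator has small eigenvalues of orders $|\chi|^2$ and $|\chi|^4$, so the regular spectral germ of Birman and Suslina \cite{BS} is not available. They first determine these orders by a priori inequalities. They then rescale the fibre once for each order, find the asymptotics of each rescaled resolvent, and add up the results to obtain an operator-norm approximation.

We show that this scheme describes all systems with the property (\ref{question}), provided anisotropic scalings of frequency and quasimomentum are allowed. The bound (\ref{question}) holds if and only if finitely many scalings, each with a continuous limit profile, approximate the resolvent in norm.

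\subsection{Comparison with other approaches to stability in $L^\infty$}

In one dimension, necessary and sufficient conditions were found by Thom\'{e}e \cite{Thomee} for scalar difference equations and by Serdyukova \cite{Serdyukova} for systems; see \cite{CF} for recent pointwise bounds. In several dimensions, sufficient conditions are given in \cite{Fedoryuk}, \cite{Heiberg79}, \cite{RSC}, and \cite{Heiberg76} contains an example of logarithmic growth. Randles and Saloff-Coste \cite{RSC} point out the lack of a complete multi-dimensional theory. Brenner \cite{Brenner} proved that a symmetric hyperbolic system with constant coefficients is well posed in $L^p$, $p\ne2$, only if its matrices commute. The related growth for viscous acoustics is studied in \cite{HZ}. For periodic waves, localised perturbations are treated in several dimensions in \cite{OZ}, and bounded ones in one dimension in \cite{deRijk}. We know of no necessary and sufficient condition for (\ref{question}) that covers general thresholds with $N\ge2$, $d\ge2$, even for constant coefficients.

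Several of our tools are borrowed. Schreiber \cite{Schreiber} applied Cohen's idempotent theorem \cite{Cohen} to power-bounded measures; we apply it on a group of curves. Newton polyhedra were used for sup-norm estimates by Boman \cite{Boman}. The successive removal of profiles follows the pattern of concentration-compactness arguments \cite{Gerard}. Our derivative bounds are of Marcinkiewicz type, {\it cf.} \cite{NRSW}, and we obtain them by Bautin's Noetherian argument, {\it cf.} \cite{FY}.

\subsection{Structure of the paper}

The results are stated in Section \ref{formulation}. Section \ref{strategy} reduces the problem to a matrix resolvent and outlines the proof, and Section \ref{auxiliary} collects the tools. Section \ref{apriori} gives a priori information on the small eigenvalues. The asymptotics is constructed in Section \ref{procedure} and converted into $L^\infty$ estimates in Section \ref{estimates}.

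\subsection{Notation}

--- We set $m:=d+1$ and write $\zeta=(\tau,\chi)\in\R^m$. The derivative along a vector $h$ is $\partial_h$.

--- The relation $f\asymp g$ means that $f/g$ lies between two positive constants.

--- $C_0$ is the space of continuous matrix functions on $\R^m$ that vanish at infinity.

--- For a matrix function $f$ on an open set $U$, the norm $\|f\|_U$ is the infimum of the total variations of measures $\mu$ with $\widehat\mu=f$ on $U$, where $\widehat\mu(\zeta)=\int e^{-\ii x\cdot\zeta}d\mu(x)$. It is submultiplicative, dominates $\sup_U|f|$, and is preserved by invertible affine changes of variable. Also, $\|f\|_{\R^m}\le C\|f\|_{H^m}$.

\section{Problem formulation and main results}
\label{formulation}

Let $X$ be a complex Banach space. On $\ell^\infty(\Z^d,X)$ consider the operator
\[
(Tu)(x)=\sum_{y\in\Z^d}T_yu(x+y),\qquad \|T_y\|\le Ce^{-c|y|},
\]
where $T_y$ are compact operators on $X$. We call $T$ {\it stable} if $\sup_n\|T^n\|<\infty$.

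If (\ref{system}) is uniformly parabolic in the sense of Petrovskii and has H\"{o}lder continuous coefficients, its time-one map has this form with $X=L^\infty([0,1)^d,\C^r)$, and stability is equivalent to (\ref{question}). This follows from the Gaussian-type bounds on the fundamental matrix and its gradient \cite[Chapter 9]{Friedman}. Systems of difference equations with periodic coefficients correspond to $\dim X<\infty$.

The fibres of $T$ are $E(\chi):=\sum_yT_ye^{\ii\chi\cdot y}$. Testing $T$ on plane waves shows that stability forces the spectrum of each $E(\chi)$, $\chi\in\R^d$, into the closed unit disc. {\it We assume this throughout.}

A {\it threshold} is a pair $(\chi_0,z)$, where $z$ is an eigenvalue of $E(\chi_0)$ with $|z|=1$. Let $N$ be its algebraic multiplicity. For small $\chi$ let $\Pi(\chi)$ be the Riesz projection of $E(\chi_0+\chi)$ for the eigenvalues near $z$, and let $J(\chi):\C^N\to X$ be an analytic family of isomorphisms onto its range. The identity
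\[
E(\chi_0+\chi)J(\chi)=zJ(\chi)e^{-B(\chi)}
\]
defines an analytic matrix $B$, with $B(0)$ nilpotent. For real $\chi$ its eigenvalues have non-negative real parts. For $\e>0$ set
\[
M(\zeta):=\ii\tau+B(\chi),\qquad R_\e(\zeta):=\e\bigl(\e+M(\zeta)\bigr)^{-1},\qquad D(\e,\zeta):=\det\bigl(\e+M(\zeta)\bigr).
\]
We say that $R$ is {\it bounded} if $|R_\e(\zeta)|\le C$ for all small $\e>0$ and $\zeta\in\R^m$.

A {\it scaling} is a real diagonalisable $m\times m$ matrix $W$ whose eigenvalues, or {\it weights}, are rational numbers in $[0,1]$. Given $W$, we write $\eta^0:=\lim_{\e\to0}\e^W\eta$ for the component of $\eta\in\R^m$ in $\ker W$. The sets $\{|\eta^0|<\rho\}$ are called {\it slabs}. If all weights are positive, the only slab is $\R^m$. If $R$ is bounded, the limit
\[
R^W(\eta):=\lim_{\e\to0}R_\e(\e^W\eta)
\]
exists a.e.\ on a slab and can be read off from Taylor series, see Section \ref{limits}.

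Finally, $D$ is {\it slowly varying} if there is a finite set $\cL$ of non-zero real linear forms, containing the coordinates, such that for small $\e>0$ and $\zeta$
\begin{equation}
|D(\e,\zeta+h)|\asymp|D(\e,\zeta)|\qquad{\rm whenever}\quad|\ell(h)|\le|\ell(\zeta)|/2\quad\forall\ell\in\cL.
\label{slow}
\end{equation}

\begin{theorem}
\label{main}
The following are equivalent.

(a) The operator $T$ is stable.

(b) At every threshold there are scalings $W_1,\dots,W_K$, profiles $\Phi_1,\dots,\Phi_K\in C_0$ and $\rho>0$ such that
\begin{equation}
\sup_{|\zeta|\le\rho}\Bigl|R_\e(\zeta)-\sum_{k=1}^K\Phi_k\bigl(\e^{-W_k}\zeta\bigr)\Bigr|\to0,\qquad\e\to0.
\label{expansion}
\end{equation}

(c) At every threshold $R$ is bounded, $D$ is slowly varying, and for each scaling $W$ the limit $R^W$ agrees a.e.\ on some slab with a uniformly continuous function.

When these hold, the expansion can be chosen so that its remainder is $O(\e^\gamma)$ in the norm $\|\cdot\|_U$, for some $\gamma>0$ and some neighbourhood $U$ of zero.
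\end{theorem}

The proof treats each threshold separately. We call a threshold {\it stable} if it satisfies the condition in (b) or, equivalently, that in (c). In two important cases the criterion takes a simple form. The first is the diffusive spectral stability familiar from the theory of periodic waves.

\begin{theorem}
\label{diffusive}
Suppose that the eigenvalues of $B(\chi)$ satisfy $\Re\lambda\ge c|\chi|^2$, $c>0$, for small $\chi$. The threshold is stable if and only if $B(0)=0$ and the matrices $\partial_1B(0),\dots,\partial_dB(0)$ are simultaneously diagonalisable.
\end{theorem}

The second is modelled on the spectrum of a plate.

\begin{theorem}
\label{orders}
Suppose that, for some $\alpha\in\R^d$ and integers $k_j\ge2$, the eigenvalues of $B(\chi)-\ii\alpha\cdot\chi$ satisfy
\[
c|\chi|^{k_j}\le\Re\lambda_j\le|\lambda_j|\le C|\chi|^{k_j},\qquad j=1,\dots,N,
\]
for small $\chi$. For $\chi\neq0$ let $\Pi_k(\chi)$ be the Riesz projection for the eigenvalues with $k_j=k$. The threshold is stable if and only if $R$ is bounded and every $\Pi_k(\chi)$ has a limit as $\chi\to0$.
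\end{theorem}

\begin{remark}
\label{example}
In the plane, compare the self-adjoint systems
\[
\partial_tu=\nabla{\rm div}\,u-\Delta^2u\qquad{\it and}\qquad\partial_tv_1=\Delta v_1-\Delta^2v_1,\quad\partial_tv_2=-\Delta^2v_2.
\]
Both have eigenvalues $|\chi|^2+|\chi|^4$ and $|\chi|^4$, and the Riesz transforms make them similar in every $L^p$, $1<p<\infty$. By Theorem \ref{orders} the second satisfies (\ref{question}). The first does not, since $\Pi_2(\chi)=\chi\chi^\top/|\chi|^2$. Hence no condition on the eigenvalues, even combined with boundedness in all these $L^p$, characterises (\ref{question}).
\end{remark}

\section{Strategy for the proofs}
\label{strategy}

We begin by replacing the powers of $T$ with the resolvent, which does not oscillate in $\zeta$.

\begin{proposition}
\label{reduction}
The operator $T$ is stable if and only if at every threshold there is a neighbourhood $U$ of $0\in\R^m$ such that
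\begin{equation}
\|R_\e\|_U\le C\qquad\text{for all small }\e>0.
\label{wiener}
\end{equation}
\end{proposition}

\begin{proof}
We compare both properties with the following one: at every threshold, for some neighbourhood $V$ of $0\in\R^d$,
\begin{equation}
\sup_{t\ge0}\|e^{-tB}\|_V<\infty.
\label{semigroup}
\end{equation}

Let $T$ be stable, and choose a bounded $a:X\to\C^N$ with $aJ(0)=I$. For $b\in X$, applying $T^n$ to sequences of unimodular multiples of $b$ shows that the Fourier coefficients of $aE^nb$ have $\ell^1$-norm at most $C\|b\|$. Near zero, $J$ coincides with an absolutely convergent Fourier series. Hence $z^ne^{-nB}=(aJ)^{-1}aE(\chi_0+\cdot)^nJ$ is bounded in $\|\cdot\|_V$. So are the smooth functions $e^{-sB}$, $0\le s\le1$, and (\ref{semigroup}) follows.

Conversely, near any $\chi_0$ the power $E^n$ is the sum of the terms $z^nJe^{-nB}(aJ)^{-1}a\Pi$ over the thresholds $(\chi_0,z)$, and of a remainder that decays exponentially in $n$ with all derivatives. Multiply by a smooth cut-off. If $e^{-nB}=\widehat\mu$ on its support, the Fourier coefficients of the corresponding term are lattice values of convolutions of the entries of $\mu$ with fixed Schwartz functions. Their norms sum to at most $C\|\mu\|$. A partition of unity on the torus shows that (\ref{semigroup}) implies stability.

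Next, $R_\e=\e\int_0^\infty e^{-\e t-\ii t\tau}e^{-tB}dt$. For a cut-off $\psi(\chi)$ equal to one near zero this gives
\[
\|\psi R_\e\|_{\R^m}=\e\int_0^\infty e^{-\e t}\|\psi e^{-tB}\|_{\R^d}\,dt,
\]
so (\ref{semigroup}) implies (\ref{wiener}). Assume (\ref{wiener}), and take a cut-off $\varphi(\tau)$, and then $\psi$, with small supports. The functions $(1-\varphi)\psi R_\e$ are bounded in $H^m(\R^m)$, so the left-hand side above is bounded. For large $t$ put $\e=1/t$. By averaging there is $s\in(0,t)$ with $\|\psi e^{-sB}\|_{\R^d}+\|\psi e^{-(t-s)B}\|_{\R^d}\le C$. Then $\|\psi^2e^{-tB}\|_{\R^d}\le C^2$, which gives (\ref{semigroup}).
\end{proof}

From now on one threshold is fixed. Theorem \ref{main} is proved in three steps.
\begin{enumerate}
\item (\ref{wiener}) implies (c). In \cite{CV} the orders of the eigenvalues come from Korn inequalities. We have no such structure, and derive the orders from stability itself. The number of small eigenvalues along a curve is an integer-valued Fourier--Stieltjes transform on the group of curves, so Cohen's theorem applies.
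\item (c) implies (b). We subtract the limit at the largest scale at which the remainder is visible, and repeat. Only finitely many scales can occur, and they come from Newton polyhedra of $D$.
\item (b) implies (\ref{wiener}). Analyticity improves $o(1)$ to $O(\e^\gamma)$, and this gain absorbs the logarithmic loss in passing from the sup-norm to $\|\cdot\|_U$.
\end{enumerate}

\section{Auxiliary results}
\label{auxiliary}

\subsection{Subanalytic functions}

We write {\it definable} for globally subanalytic. Definable functions include semialgebraic functions and restrictions of analytic functions to compact boxes. The class is closed under algebraic operations, composition, suprema, limits and closures of graphs. We use two standard facts \cite{vdDM}.

(i) A definable function of $\e>0$ has a convergent Puiseux expansion at zero. We denote its leading exponent by $\ord$, with $\ord0=\infty$. In particular, if it tends to zero, it is $O(\e^\gamma)$ for some $\gamma>0$.

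(ii) {\it Curve selection.} Let $g\ge0$ be definable on a definable set $Y\subset(0,1)\times\R^p$, and suppose that $\e+g(\e,y)$ has infimum zero on $Y$. Then there is a definable $y(\e)$ with $(\e,y(\e))\in Y$ for small $\e$ and $g(\e,y(\e))\to0$.

We also use Dickson's lemma: a subset of ${\mathbb N}^p$ has finitely many minimal elements in the componentwise order.

\subsection{Rescaled limits}
\label{limits}

Let $P\not\equiv0$ be a convergent power series in $\e^{1/q}$ and $\zeta$, written in coordinates in which $W={\rm diag}(w)$. Let $v_w(P)$ be the least value of $a+w\cdot\beta$ over the monomials $\e^a\zeta^\beta$ of $P$. Let $P^W$ be the sum of the terms attaining it, taken at $\e=1$. This is a polynomial in the variables of positive weight, with coefficients analytic in $\eta^0$, and
\[
P(\e,\e^W\eta)=\e^{v_w(P)}\bigl(P^W(\eta)+o(1)\bigr)
\]
on a slab whose radius does not depend on $w$.

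Suppose that $F_\e(\zeta)$ is bounded and equals a quotient $P/Q$ of such series, with scalar $Q$, wherever $Q\ne0$. Then $v_w(P)\ge v_w(Q)$, and $F^W(\eta):=\lim F_\e(\e^W\eta)$ exists wherever $Q^W(\eta)\ne0$. If $v_w(P)=v_w(Q)$, we call $W$ {\it active} for $F$. In that case $F^W=P^W/Q^W$ is non-zero a.e. Otherwise, or if $P\equiv0$, we have $F^W=0$.

For two scalings, the entries of $\e^{-W'}\e^W$ are finite sums of powers of $\e$. So either this matrix has a limit $\Lambda$, or $|\e^{-W'}\e^W\eta|\to\infty$ for $\eta$ outside a hyperplane. Correspondingly, for $\Phi\in C_0$ and $\eta$ outside a hyperplane,
\begin{equation}
\Phi(\e^{-W'}\e^W\eta)\to\Phi(\Lambda\eta)\qquad{\rm or}\qquad\Phi(\e^{-W'}\e^W\eta)\to0.
\label{alternative}
\end{equation}
We call $W$, $W'$ {\it equivalent} if $\Lambda$ exists and is invertible. Since $\det(\e^{-W'}\e^W)=\e^{\tr W-\tr W'}$, equivalent scalings have equal traces, and
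\begin{equation}
\text{if $\tr W\le\tr W'$ and $\e^{-W'}\e^W$ is bounded, then $W$ and $W'$ are equivalent.}
\label{volume}
\end{equation}

\subsection{Functions of product type}

For a finite set $\cL$ of non-constant affine functions, put
\[
|h|_\zeta:=\max_{\ell\in\cL}\frac{|\ell(\zeta+h)-\ell(\zeta)|}{|\ell(\zeta)|}.
\]
A function $f$ is of {\it product type} if, away from the hyperplanes $\ell=0$, it is smooth and
\[
|\partial_h^kf(\zeta)|\le C_k|h|_\zeta^k,\qquad h\in\R^m,\quad k=0,1,2,\dots
\]
A family is {\it uniformly} of product type if $\#\cL$ and each $C_k$ are bounded; the set $\cL$ may vary. This property is preserved by sums, products and invertible affine changes of variable. It holds for cut-offs $\varphi(\zeta'/H)$, $H>0$, where $\zeta'$ is any group of linear coordinates. It also passes to continuous a.e.\ limits when the $\ell$ are linear: normalise them, pass to a convergent subsequence and use the Arzel\`{a}--Ascoli theorem.

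\begin{lemma}
\label{interpolation}
Let $H\ge2$, $0<\gamma\le1$. Let $f$ be of product type on $\R^m$ with linear $\ell$, supported in $\{|\zeta|\le H\}$, and suppose that
\[
|f|\le AH^{-\gamma},\qquad|f(\zeta+h)-f(\zeta)|\le A(H|h|)^\gamma.
\]
Then $\|f\|_{\R^m}\le CH^{-\gamma/5}$, where $C$ depends only on $m$, $A$, $\gamma$, $\#\cL$ and the $C_k$.
\end{lemma}

\begin{proof}
Let $Y\ge2$. Let $g$ be of product type with hyperplanes meeting the unit ball, supported in $\{|\zeta|\le Y\}$, and such that $|g|\le\sigma\le C$. We claim that its inverse Fourier transform satisfies
\begin{equation}
\int_{|x|\le Y}|\check g|\le C\sigma^{1/2}(\log Y)^C.
\label{logloss}
\end{equation}
Add the coordinates to $\cL$ and normalise so that $|\nabla\ell|=1$. Take $\varphi\ge0$ smooth, supported in $\{1/2<|t|<2\}$, with $\sum_{j\in\Z}\varphi(2^{-j}t)=1$ for $t\neq0$. Consider the $O((\log Y)^C)$ functions
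\[
g_j:=g\prod_{\ell\in\cL}\varphi(2^{-j_\ell}\ell),\qquad Y^{-2m}\le2^{j_\ell}\le4Y.
\]
Each is supported in a translate of the symmetric convex body $\{h:|\nabla\ell\cdot h|\le2^{j_\ell+2}\ \forall\ell\}$, and $|\partial_h^kg_j|\le C_k$ for $h$ in that body. By John's theorem, after an affine change of variable $g_j$ is supported in a fixed ball and bounded in $C^{2m}$. Thus
\[
\|\check g_j\|_{L^1}\le C\|g_j\|_{H^m}\le C\|g_j\|_{L^2}^{1/2}\|g_j\|_{H^{2m}}^{1/2}\le C\sigma^{1/2}.
\]
The rest $g-\sum g_j$ is bounded by $\sigma$ and supported in a set of measure $O(Y^{-m-1})$. It contributes $O(\sigma/Y)$ to (\ref{logloss}), which proves the claim.

Apply (\ref{logloss}) to $f$ with $Y=H$. Then apply it, for $Y=2H,4H,\dots$, to the differences $f(\cdot+e_i/Y)-f$, where $e_i$ are the coordinate vectors. For these, $\sigma\le C\min\{H^{-\gamma},(H/Y)^\gamma\}\le CY^{-\gamma/2}$. Since $\sum_i|e^{\ii x_i/Y}-1|\ge c$ for $Y/2\le|x|\le Y$, we obtain
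\[
\|\check f\|_{L^1}\le C\sum_{Y=H,2H,4H,\dots}Y^{-\gamma/4}(\log Y)^C\le CH^{-\gamma/5}.\qedhere
\]
\end{proof}

\section{A priori estimates at a threshold}
\label{apriori}

In this section $R$ is bounded, as it is under each of (\ref{wiener}), (b) and (c). The resolvent identity then gives
\begin{equation}
|R_\e(\zeta)-R_\e(\zeta')|\le C|\zeta-\zeta'|/\e.
\label{lipschitz}
\end{equation}

\subsection{Orders of eigenvalues and derivatives of the resolvent}

An {\it arc} is a definable curve $\zeta(\e)$ that tends to zero with $\e$. The eigenvalues $\lambda_j(\e)$ of $M(\zeta(\e))$ can be numbered so that they are definable. Since $\tr R_{s\e}=\sum_js\e/(s\e+\lambda_j)$, we have
\begin{equation}
\nu(\zeta):=\#\{j:\ord\lambda_j\ge1\}=\lim_{s\to\infty}\,\lim_{\e\to0}\,\tr R_{s\e}(\zeta(\e)).
\label{count}
\end{equation}

\begin{lemma}
\label{slowlemma}
Suppose that there are finitely many non-zero linear forms $\ell_{ki}$, real $w_{ki}$ and complex $c_k$ such that
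\begin{equation}
\nu(\zeta)=\sum_kc_k\,{\bf 1}\bigl[\ord\ell_{ki}(\zeta)>w_{ki}\ \ \forall i\bigr]
\label{formula}
\end{equation}
for every arc with $\ord\ell_{ki}(\zeta)\ne w_{ki}$ for all $k,i$. Then $D$ is slowly varying.
\end{lemma}

\begin{proof}
Let $\cL$ consist of the $\ell_{ki}$ and the coordinates. If (\ref{slow}) fails, curve selection gives arcs $\zeta$, $\zeta'$ with $\ord\ell(\zeta)=\ord\ell(\zeta')$ for all $\ell\in\cL$, along which $D$ has different orders. For all but finitely many rational $b>0$, formula (\ref{formula}) applies to $\zeta(\e^{1/b})$ and $\zeta'(\e^{1/b})$. It shows that $\#\{j:\ord\lambda_j\ge b\}$ is the same for $\zeta$ and $\zeta'$. So the eigenvalues have the same orders along both arcs. This is a contradiction, because $\Re\lambda_j\ge0$ gives $|D|\asymp\prod_j(\e+|\lambda_j|)$.
\end{proof}

\begin{lemma}
\label{product}
If (\ref{slow}) holds, then for small $\e$ the functions $R_\e$ are uniformly of product type on a fixed ball about zero, with the same set $\cL$.
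\end{lemma}

\begin{proof}
Let $f(\e,\zeta)$ be analytic at the origin. The ring of analytic germs in $(\e,\zeta,h)$ is Noetherian, so for some $p$ we have $\partial_h^{p+1}f=\sum_{j\le p}a_j(\e,\zeta,h)\partial_h^jf$ with analytic $a_j$. Hence, for small $(\e,\zeta,h)$, the function $g(s)=f(\e,\zeta+sh)$ solves on $[-1,1]$ a linear differential equation of order $p+1$ whose coefficients are bounded with all derivatives. Together with the inequality $\|g\|_{C^p}\le\delta\|g^{(p+1)}\|_\infty+C_\delta\|g\|_\infty$, this yields
\[
|\partial_h^kf(\e,\zeta)|\le C_k\sup_{|s|\le1}|f(\e,\zeta+sh)|,\qquad k\ge0.
\]
Apply this to $D$ and to the entries of $DR_\e=\e\,{\rm adj}(\e+M)$, for $|h|_\zeta\le1/2$. By (\ref{slow}) and the boundedness of $R$, all these derivatives are $O(|D(\e,\zeta)|)$. The quotient rule gives $|\partial_h^kR_\e|\le C_k$, and the claim follows by homogeneity in $h$.
\end{proof}

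\subsection{Consequences of stability}

Cohen's theorem \cite{Cohen}, \cite[Chapter 3]{Rudin} states the following. If $G$ is a discrete abelian group and the Fourier transform of a finite measure on $\widehat G$ is integer-valued, then it is a finite linear combination of indicators of cosets of subgroups of $G$. The next lemma removes the subgroups that are not linear.

\begin{lemma}
\label{affine}
Let $G$ be a real vector space, and let $\nu$ be a finite linear combination of indicators of cosets of subgroups. Suppose that on each affine line $\nu$ is constant outside a finite set. Then $\nu$ is a finite linear combination of indicators of distinct affine subspaces, in a unique way.
\end{lemma}

\begin{proof}
Write $\nu=f_1+\dots+f_p$, where $f_i$ is invariant under a subgroup $H_i$ and supported on finitely many of its cosets, with $p$ minimal. We use induction on $p$. By minimality, all $f_i\neq0$ and no two $H_i$ are commensurable. The relation ``$H_i\cap H_j$ has finite index in $H_i$'' is therefore a partial order. Let $H_1$ be minimal, so that each $H_i$, $i\ge2$, has infinite image in $G/H_1$.

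A non-zero finitely supported function on $G/H_1$ is not invariant under an infinite subgroup. Writing $\delta_hf=f(\cdot+h)-f$, we can thus choose $h_i\in H_i$ one by one so that
\[
f:=\delta_{h_2}\cdots\delta_{h_p}f_1=\delta_{h_2}\cdots\delta_{h_p}\nu\ne0.
\]
Let $f(g)\ne0$ and $h\in H_1$. Then $f(g+th)=f(g)$ for all integer $t$, hence for all but finitely many real $t$. So the image of $\R h$ in $G/H_1$ is finite. It is also divisible, hence trivial. Thus $H_1$ is a linear subspace, and the induction hypothesis applies to $\nu-f_1$.

Uniqueness holds because a real affine space is not a finite union of proper affine subspaces.
\end{proof}

\begin{proposition}
\label{necessity}
The bound (\ref{wiener}) implies (c).
\end{proposition}

\begin{proof}
Let $R_\e=\widehat\mu_\e$ on $U$, with $\|\mu_\e\|\le C$. The functions $\widehat\mu_\e(\e^W\cdot)$ are transforms of measures with the same bound. Passing to a weak-$*$ limit, we see that $R^W$ agrees a.e.\ on a slab with the transform of a finite measure, which is uniformly continuous. By Lemma \ref{slowlemma} it remains to prove (\ref{formula}).

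{\it Step 1.} Let $G$ be the space of finite sums $g(\e)=\sum_av_a\e^a$, with $v_a\in\R^m$ and rational $a\in(0,1]$, viewed as a discrete group. Every arc differs by $o(\e)$ from a unique element of $G$. By (\ref{lipschitz}) and (\ref{count}), the two have the same value of $\nu$.

For fixed $\e$ the map $g\mapsto g(\e)$ is a homomorphism. So $g\mapsto\tr\widehat\mu_{s\e}(g(\e))$ is the transform of a measure on $\widehat G$ of norm at most $C$. By weak-$*$ compactness the set of such transforms is closed under pointwise limits. By (\ref{count}) it contains $\nu$, and Cohen's theorem applies.

For $g,h\in G$, the coefficients of the characteristic polynomial of $M(g(\e)+th(\e))$ are power series in some $\e^{1/q}$ whose coefficients are polynomials in $t$. Their orders are constant outside a finite set of $t$. By the Newton polygon, so are the orders of the eigenvalues. Lemma \ref{affine} now gives $\nu=\sum_kc_k{\bf 1}_{A_k}$, with $c_k\ne0$ and uniquely determined affine subspaces $A_k\subset G$.

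{\it Step 2.} For rational $b>0$ consider the one-parameter groups of substitutions
\[
\e\mapsto e^t\e,\qquad\qquad\e\mapsto\e(1+t\e^b)^{-1/b},\qquad t\in\R.
\]
They act linearly on arcs modulo $o(\e)$, that is, on $G$, and preserve $\nu$. Hence they permute the $A_k$. Since $\R$ is divisible, they fix each $A_k$.

If $\sum v_a\e^a\in A_k$, the first group gives $\sum e^{ta}v_a\e^a\in A_k$ for all $t$. The functions $1$, $e^{ta}$ are linearly independent, so affine combinations give $\sum s_av_a\e^a\in A_k$ for all real $s_a$. Thus $A_k=\bigoplus_aV_a\e^a$ with linear subspaces $V_a\subset\R^m$. The second group sends $v\e^a$ to $v\e^a-(at/b)v\e^{a+b}+\dots$, whence $V_a\subset V_{a+b}$ for $a+b\le1$.

Choose a basis $(e_i)$ such that each $V_a$ is spanned by a part of it, and let $(\ell_{ki})_i$ be the dual basis. Put $w_{ki}:=\inf\{a:e_i\in V_a\}$, or $w_{ki}:=1$ if there is no such $a$. An arc represents an element of $A_k$ if $\ord\ell_{ki}(\zeta)>w_{ki}$ for all $i$, and does not if $\ord\ell_{ki}(\zeta)<w_{ki}$ for some $i$. This is (\ref{formula}).
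\end{proof}

\section{Resolvent asymptotics: recurrence procedure}
\label{procedure}

We prove that (c) implies (b). Fix $\cL$ as in (\ref{slow}). A scaling is {\it admissible} if it is diagonal in coordinates $\ell_1,\dots,\ell_m$ taken from $\cL$. Starting from $F=R$, we construct remainders
\begin{equation}
F_\e(\zeta)=R_\e(\zeta)-\sum_{j<k}\Phi_j(\e^{-W_j}\zeta),
\label{remainder}
\end{equation}
with admissible $W_j$ and $\Phi_j\in C_0$, such that near the origin $F$ is a quotient $P/Q$ as in Section \ref{limits}. Being continuous, $F$ is definable there. At each stage we work in a ball of $\zeta$ so small that Lemma \ref{product} applies and $P$, $Q$ converge in all the coordinate systems taken from $\cL$.

\medskip
{\it Step 1. A curve on which $F$ is not small gives an active scaling.} Let $\zeta(\e)$ be a definable curve with values in a smaller concentric ball, not necessarily tending to zero, such that
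\begin{equation}
|F_\e(\zeta(\e))|\ge c>0,\qquad\ord\ell(\zeta)\le1\quad\forall\ell\in\cL.
\label{curve}
\end{equation}
Choose a basis $\ell_1,\dots,\ell_m\in\cL$ that maximises $\sum_i\ord\ell_i(\zeta)$. Let $W$ be diagonal in these coordinates, with weights $w_i=\ord\ell_i(\zeta)$. Then $\e^{-W}\zeta(\e)$ has a finite limit $\eta_*$. We claim that $W$ is active.

If $\ell_i$ occurs in the expansion of $\ell\in\cL$, then $w_i\ge\ord\ell(\zeta)$, since otherwise exchanging $\ell_i$ for $\ell$ would increase the sum. Hence $|\e^Wh|_{\zeta(\e)}\le C|h|$. Replace $\zeta(\e)$ by $\zeta(\e)+\e^Wh$, with $h$ small. By Lemma \ref{product}, $R_\e$ changes by $O(|h|)$. In the coordinates diagonalising $W_j$, each argument of $\Phi_j$ in (\ref{remainder}) is multiplied by $1+O(|h|)$. As $\Phi_j\in C_0$, its value changes by an amount that tends to zero with $h$, uniformly in $\e$. Thus $|F_\e(\e^W\eta)|\ge c/2$ for $\eta$ in a fixed neighbourhood of $\eta_*$ and all small $\e$. This proves the claim.

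\medskip
{\it Step 2. The next profile.} Suppose that some admissible scaling is active. In each of the finitely many coordinate systems, $v_w(P)$ and $v_w(Q)$ are minima of finitely many affine functions of $w\in[0,1]^m$ with rational coefficients, by Dickson's lemma. They coincide on a finite union of compact rational polytopes. Hence there is an active admissible scaling $W$ of least trace.

By (\ref{alternative}), a.e.\ on a slab we have
\begin{equation}
R^W(\eta)=F^W(\eta)+\sum_j\Phi_j(\Lambda_j\eta),
\label{decomposition}
\end{equation}
where the sum is over those $j<k$ for which $\Lambda_j=\lim\e^{-W_j}\e^W$ exists. By (c) we may regard $F^W$ as uniformly continuous on a slab. We claim that it vanishes at infinity on a thinner slab.

For $\ell\in\cL$ let $w(\ell)$ be the least weight of a coordinate occurring in $\ell$. Then $\e^{-w(\ell)}\ell\circ\e^W$ tends to a non-zero form $\ell^W$. If the claim fails, uniform continuity gives balls of a fixed small radius, going to infinity, on which $|F^W|>2c$. After decreasing $c$, each ball contains a point $\eta$ with $Q^W(\eta)\ne0$ and $|\ell^W(\eta)|>2c$ for all $\ell\in\cL$. For small $\e$ the point $\zeta=\e^W\eta$ lies in the ball of Step 1 and satisfies
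\[
|F_\e(\zeta)|>c,\qquad|\ell(\zeta)|>c\,\e^{w(\ell)}\quad\forall\ell\in\cL.
\]
Curve selection gives a definable $\zeta(\e)$ with these properties and with $|\e^{-W}\zeta(\e)|\to\infty$.

By Step 1 there is an active admissible $W'$ with $\e^{-W'}\zeta(\e)$ bounded. It is diagonal in coordinates $\ell_i'$, with weights $\ord\ell'_i(\zeta)\le w(\ell_i')$. So $\e^{-W'}\e^W$ is bounded. By the minimality of $\tr W$ and (\ref{volume}), the two scalings are equivalent. Then $\e^{-W}\zeta(\e)$ is bounded, a contradiction.

Set $W_k:=W$ and $\Phi_k(\eta):=\psi(\eta^0)F^W(\eta)$, where the cut-off $\psi$ has small support and equals one near zero. Then $\Phi_k\in C_0$. For small $\zeta$ the function $\Phi_k(\e^{-W}\zeta)=(P^W/Q^W)(\e^{-W}\zeta)$ is a quotient of convergent series, after clearing powers of $\e$. Subtracting it from $F$ gives the next remainder.

\medskip
{\it Step 3. No scaling is used twice.} Let $W$ be admissible with $\tr W\le\tr W_k$. If $W$ is not equivalent to $W_k$, subtracting the $k$-th profile does not change $F^W$, by (\ref{alternative}) and (\ref{volume}). If it is equivalent, it becomes inactive. Indeed, the new remainder composed with $\e^{W_k}$ tends to zero in $L^1$ near $\eta=0$, and this persists after composition with matrices that have an invertible limit. By induction, the traces of $W_1,W_2,\dots$ do not decrease, and these scalings are pairwise inequivalent.

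In particular, for $W=W_k$ each $\Lambda_j$ in (\ref{decomposition}) is singular. If $\Lambda_jh=0$, then $\e^Wh=\e^{W_j}(\e^{-W_j}\e^Wh)\to0$, so $h^0=0$ and translation by $h$ preserves slabs.

\medskip
{\it Step 4. The procedure stops.} Write $W=W_k={\rm diag}(w)$ and $S=\{i:w_i>0\}$. Suppose that for some non-zero $u\in\R^m$ supported in $S$, the number $u\cdot\beta$ is the same for all monomials $\eta^\beta$ of $D^W$. Put $s^u\eta:=(s^{u_i}\eta_i)_i$. For a.e.\ $\eta$, the function $s\mapsto R^W(s^u\eta)$ is a finite sum of real powers of $s$ and is bounded on $(0,\infty)$, so it is constant.

By (\ref{decomposition}), on a slab $\Phi_k(s^u\cdot)-\Phi_k$ is then a finite sum of functions each of which is invariant under a non-zero translation of the slab. So a product of differences $\delta_h$ annihilates it. Each $\delta_h$ is injective on functions vanishing at infinity, whence $\Phi_k(s^u\eta)=\Phi_k(\eta)$ for all $s>0$. Almost every orbit $\{s^u\eta\}$ is unbounded, so $\Phi_k=0$ on the slab. This contradicts the fact that $W$ is active.

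Thus no such $u$ exists. Consider the exponents $(a,(\beta_i)_{i\in S})$ of the monomials of $D$, and let ${\mathcal E}$ consist of those that contribute to $D^W$. The requirement that $a+w\cdot\beta$ be constant on ${\mathcal E}$ determines $w$, because the difference of two solutions would be such a vector $u$. The elements of ${\mathcal E}$ are minimal in the componentwise order, since the weights in $S$ are positive. By Dickson's lemma there are finitely many choices of the coordinates, $S$ and ${\mathcal E}$. So the $W_k$ belong to a finite set, and by Step 3 the procedure stops.

\medskip
{\it Step 5. The final remainder.} Now no admissible scaling is active for $F$. If (\ref{expansion}) fails for a small $\rho$, curve selection gives a definable $\zeta(\e)$ with $|\zeta(\e)|\le\rho$ and $|F_\e(\zeta(\e))|\ge2c$. Replace it by $\zeta(\e)+\e h$. For small $h$ the value of $F_\e$ changes by at most $c$, by (\ref{lipschitz}), the uniform continuity of the $\Phi_j$, and the fact that weights do not exceed one. For $h$ outside finitely many affine hyperplanes, every $\ell\in\cL$ has order at most one along the new curve. So (\ref{curve}) holds, and Step 1 gives a contradiction. This proves (b). \qed

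\section{Estimates in $L^\infty$}
\label{estimates}

\subsection{General case: Theorem \ref{main}}

It remains to derive (\ref{wiener}) and the error bound from (b). Clearly (b) implies that $R$ is bounded. Let $W_k$ have weights $w_{ki}$ in coordinates $\ell_{ki}$. Along an arc, $(s\e)^{-W_k}\zeta(\e)$ tends to zero if $\ord\ell_{ki}(\zeta)>w_{ki}$ for all $i$, and to infinity if the opposite strict inequality holds for some $i$. So (\ref{expansion}) and (\ref{count}) give (\ref{formula}) with $c_k=\tr\Phi_k(0)$. By Lemmas \ref{slowlemma} and \ref{product}, the $R_\e$ are uniformly of product type near zero.

If $\e^{-W'}\e^W$ has an invertible limit $\Lambda$ and $\Phi\in C_0$, then $\Phi(\e^{-W'}\zeta)=\Phi(\Lambda\e^{-W}\zeta)+o(1)$ uniformly. We may therefore merge terms so that the $W_k$ are pairwise inequivalent, and order them by non-decreasing trace. By (\ref{alternative}) and (\ref{volume}),
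\[
\Phi_k(\eta)=\lim_{\e\to0}\Bigl(R_\e(\e^{W_k}\eta)-\sum_{j<k}\Phi_j(\e^{-W_j}\e^{W_k}\eta)\Bigr)
\]
on a slab, outside finitely many hyperplanes. By induction on $k$, each $\Phi_k$ is definable and of product type on a slab. Hence the remainder $F_\e$ in (\ref{expansion}) is definable and uniformly of product type on a small ball.

Apply fact (i) to the supremum of $|\Phi_k|$ over $|\eta|\ge1/\e$, to the modulus of continuity of $\Phi_k$, and to $\sup|F_\e|$. It gives $\gamma\in(0,1]$ such that, on these slabs and this ball,
\[
|\Phi_k(\eta)|\le C(1+|\eta|)^{-\gamma},\qquad|\Phi_k(\eta)-\Phi_k(\eta')|\le C|\eta-\eta'|^\gamma,\qquad|F_\e|\le C\e^\gamma.
\]
Multiply $\Phi_k$ by a cut-off $\psi(\eta^0)$ and split it by a smooth dyadic partition of unity in $|\eta|$. Lemma \ref{interpolation} bounds the norm of the $j$-th piece by $C2^{-j\gamma/5}$. Thus $\|\psi\Phi_k\|_{\R^m}<\infty$, and $\|\Phi_k(\e^{-W_k}\cdot)\|_U\le C$ for a small fixed $U$.

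By (\ref{lipschitz}), and since weights do not exceed one, $|F_\e(\zeta+h)-F_\e(\zeta)|\le C(|h|/\e)^\gamma$. Lemma \ref{interpolation} with $H=1/\e$, applied to $F_\e$ times a fixed cut-off, gives $\|F_\e\|_U\le C\e^{\gamma/5}$. This proves the error bound and (\ref{wiener}). With Propositions \ref{reduction} and \ref{necessity} and Section \ref{procedure}, Theorem \ref{main} follows. \qed

\subsection{Diffusive thresholds: Theorem \ref{diffusive}}

\noindent{\bf Necessity.} Assume (b). Since $R_\e(0)$ is bounded, the nilpotent matrix $B(0)$ vanishes. Write $B(\chi)=\ii A(\chi)+O(|\chi|^2)$ with $A$ linear. Setting $\zeta=\e\eta$, $\eta=(\sigma,\xi)$, in (\ref{expansion}) gives
\[
\bigl(1+\ii\sigma+\ii A(\xi)\bigr)^{-1}=\sum_k\Phi_k(\Lambda_k\eta),\qquad\Lambda_k:=\lim_{\e\to0}\e^{I-W_k}.
\]
The inverse exists and is bounded on $\R^m$, so each $A(\xi)$ is diagonalisable with real eigenvalues. Let $-\sigma$ be one of them, replace $\eta$ by $s\eta$, and let $s\to\infty$. The left-hand side tends to the eigenprojection, and the right-hand side to a sum of some of the $\Phi_k(0)$.

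So only finitely many spectral resolutions occur. For each of them, the $\xi$ for which $A(\xi)$ is a combination of its projections form a linear subspace. These subspaces cover $\R^d$, hence one of them is $\R^d$, as required.

\medskip
\noindent{\bf Sufficiency.} We check (c). We may assume that $A(\chi)={\rm diag}(\alpha_j\cdot\chi)$. By Gershgorin's theorem the eigenvalues of $B$ can be numbered so that $\lambda_j=\ii\alpha_j\cdot\chi+O(|\chi|^2)$. As $\Re\lambda_j\ge c|\chi|^2$, the $\alpha_j$ are real and
\[
|D|\asymp\prod_j\omega_j,\qquad\omega_j:=\e+|\tau+\alpha_j\cdot\chi|+|\chi|^2.
\]
Hence $D$ is slowly varying. The $j$-th row and column of $\e+M$ are $O(\omega_j)$, so Cramer's rule gives
\begin{equation}
|(R_\e)_{ij}|\le C\e/\max\{\omega_i,\omega_j\}.
\label{cramer}
\end{equation}
In particular, $R$ is bounded.

Let $(\tau,\chi)=\e^W\eta$, and let $S$ be the set of $j$ such that $\omega_j/\e$ stays bounded for every $\eta$. For $j\notin S$ it tends to infinity for a.e.\ $\eta$, so $R^W$ vanishes outside its $S\times S$ block. Suppose that $S\ne\emptyset$. Then $\xi:=\lim\e^{-1/2}\chi$ exists and is linear in $\eta$, and the off-diagonal entries of $M/\e$ are bounded. Passing to the limit in $R_\e(1+M/\e)=I$ shows that the block equals $(1+L(\eta)+Q(\xi))^{-1}$, with $L$ linear and $Q$ quadratic. By (\ref{cramer}) it is $O((1+|\xi|^2)^{-1})$. Its gradient is therefore $O((1+|\xi|)(1+|\xi|^2)^{-2})$, and it is uniformly continuous. \qed

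\subsection{Eigenvalues of several orders: Theorem \ref{orders}}

After replacing $\tau+\alpha\cdot\chi$ by $\tau$, we may assume that $\alpha=0$. We may also assume that $R$ is bounded, as this is necessary. We use the rescaled contour integrals of \cite{CV}. Let $\Gamma$ be a contour in $\{\Re z>0\}$ around the set $\{\Re z\ge c,\ |z|\le C\}$. Write $\chi=s\theta$, $|\theta|=1$, and for each order $k$ put
\[
Z_k(z,s,\theta):=z-s^{-k}B(s\theta),\qquad\kappa:=\sum_{k_j<k}(k-k_j).
\]
For small $s$ we have $|\det Z_k|\asymp s^{-\kappa}$ on $\Gamma\cup[-2,-1]$. On $[-2,-1]$ the inverse $Z_k^{-1}$ is bounded, because $R$ is. Thus $s^\kappa\det Z_k$ and $s^\kappa{\rm adj}\,Z_k$ are polynomials in $z$ with bounded coefficients. Each coefficient is an analytic function of $(s,\theta)$ divided by a power of $s$, so it extends analytically to $s=0$. Hence $Z_k^{-1}$ tends to a continuous limit $Y_k(z,\theta)$ as $s\to0$, uniformly in $z\in\Gamma$ and $\theta$. In particular, $\Pi_k(s\theta)$ tends uniformly to $\Pi_k^0(\theta):=(2\pi\ii)^{-1}\oint_\Gamma Y_k\,dz$.

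For $\chi\ne0$ the Riesz formula reads
\[
R_\e(\tau,\chi)=\sum_k\frac1{2\pi\ii}\oint_\Gamma\frac{Z_k(z,s,\theta)^{-1}\,dz}{1+\ii\tau/\e+zs^k/\e}.
\]
The denominator has modulus at least $c(1+|\tau|/\e+s^k/\e)$. We may therefore replace $Z_k^{-1}$ by $Y_k$ with an error that tends to zero with $\e$, uniformly on a small ball:
\[
R_\e=\sum_k\Phi_k\bigl(\tau/\e,\chi/\e^{1/k}\bigr)+o(1),\qquad\Phi_k(\sigma,\xi):=\frac1{2\pi\ii}\oint_\Gamma\frac{Y_k(z,\xi/|\xi|)\,dz}{1+\ii\sigma+z|\xi|^k}.
\]
Each $\Phi_k$ vanishes at infinity, is continuous for $\xi\ne0$, and equals $\Pi_k^0(\xi/|\xi|)/(1+\ii\sigma)+O(|\xi|^k)$. If all $\Pi_k^0$ are constant, then $\Phi_k\in C_0$ and (b) holds.

Conversely, for $W={\rm diag}(1,1/k,\dots,1/k)$ we obtain
\[
R^W(\sigma,\xi)=\Phi_k(\sigma,\xi)+(1+\ii\sigma)^{-1}\sum_{l>k}\Pi_l^0(\xi/|\xi|).
\]
By (c) this extends continuously to the origin. Hence $\sum_{l\ge k}\Pi_l^0$ is constant for every order $k$, and so is each $\Pi_k^0$. \qed

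\section{Concluding remarks}

\noindent 1. Once a set $\cL$ satisfying (\ref{slow}) is known, Section \ref{procedure} uses the continuity condition in (c) for only finitely many scalings. They are listed in Step 4 in terms of the Taylor series of $D$. Our proof that $\cL$ exists is not effective, and we do not claim an algorithm for finding it, or an optimal value of $\gamma$.

\medskip
\noindent 2. Thresholds are not assumed to be isolated. Zero weights account for directions in which there is no dissipation.

\medskip
\noindent 3. The analyticity of $B$ is used throughout. Systems whose symbols are not smooth at the threshold, such as those containing a pressure term, are not covered, and we do not address nonlinear stability.

\end{document}
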